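\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Chains of Rigid Subspaces and the Horn Inequalities in a Finite Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici, Collins, Dykema, Li, and Timotin showed that a Schubert
intersection problem with Littlewood-Richardson coefficient one can be solved
in every finite factor, generically by a lattice polynomial in the flags. They
deduced the Horn inequalities for all factors of type II$_1$. We give a short
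proof of these results which uses neither honeycombs nor the
Littlewood-Richardson rule.

For general flags in $\C^n$, the solution of such a problem is the unique
maximizer of a supermodular function of subspaces. Moving this function along a
segment joins the solution to a member of one of the flags by a sequence of
subspaces, each comparable with the next. Every step is a problem of the same
kind in a smaller dimension, so the results follow by induction on $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A_1,A_2,A_3$ be selfadjoint $n\times n$ matrices whose sum is zero. The
constraints on their eigenvalues were conjectured by A. Horn \cite{horn} and
established by A. Klyachko \cite{klyachko} and by A. Knutson and T. Tao
\cite{KT}; see \cite{fulton} for a survey. To state them, write
$[n]=\{1,\dots,n\}$ and $[0]=\varnothing$. A \emph{triple in} $[n]$ is a family
$\bI=(I^1,I^2,I^3)$ of subsets $I^s=\{i^s_1<\dots<i^s_r\}$ of $[n]$ with a
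common cardinality $r=|\bI|$. When
\begin{equation}\label{eq:dim}
\sum_{s=1}^3\sum_{\ell=1}^r(i^s_\ell-\ell)=2r(n-r),
\end{equation}
the Littlewood-Richardson coefficient $c_{\bI}$ counts the $r$-dimensional
subspaces $P\subset\C^n$ such that $\dim(P\cap E^s_{i^s_\ell})\ge\ell$ for all
$s$ and $\ell$, where $(E^s_i)_{i=0}^n$ are three complete flags in general
position. We call $\bI$ \emph{rigid} if \eqref{eq:dim} holds and $c_{\bI}=1$.
Klyachko's theorem, as sharpened by P. Belkale \cite{belkale-local}, says that
three nonincreasing sequences $(\lambda_s(i))_{i=1}^n$ with total sum zero are
the eigenvalues of such matrices if and only if
\begin{equation}\label{eq:horn}
\sum_{s=1}^3\sum_{i\in I^s}\lambda_s(i)\le0
\end{equation}
for all rigid triples $\bI$ in $[n]$.

Now let $\cA$ be a factor of type II$_1$, with trace scaled so that
$\tau(1)=n$. A selfadjoint $A\in\cA$ can be written as
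$A=\int_0^n\lambda_A(t)\,dE_A(t)$, where $\lambda_A$ is nonincreasing and the
$E_A(t)\in\cA$ are increasing projections with $\tau(E_A(t))=t$. Put
$\lambda_A^{(n)}(i)=\int_{i-1}^i\lambda_A(t)\,dt$. The three theorems below are
due to H. Bercovici, B. Collins, K. Dykema, W. S. Li, and D. Timotin
\cite[Theorems 0.2--0.6]{BCDLT}. Our purpose is to give them a simpler proof.

\begin{thm}\label{th:horn}
Let $A_1,A_2,A_3$ be selfadjoint elements of a {\rm II}$_1$ factor with
$A_1+A_2+A_3=0$, and let $n\ge1$. The sequences $\lambda_s=\lambda^{(n)}_{A_s}$
satisfy \eqref{eq:horn} for every rigid triple in $[n]$. Consequently, they are
the eigenvalues of three selfadjoint $n\times n$ matrices with sum zero.
\end{thm}

By \cite{BL}, it follows that the functions $\lambda_{A_s}$ are also realized,
after normalizing the trace, by elements with sum zero in the ultrapower
$\mathcal{R}^\omega$ of the hyperfinite factor.

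The inequalities come from an intersection theorem. A \emph{flag} in a finite
factor with $\tau(1)=n$ is a chain of projections $E_0\le E_1\le\dots\le E_n$
with $\tau(E_i)=i$. Given a triple of flags $x=(E^s_i)$, a projection $P$ is a
\emph{solution} of $\bI$ for $x$ if $\tau(P)=|\bI|$ and
\[
\tau(P\wedge E^s_i)\ge|I^s\cap[i]|,\qquad s=1,2,3,\quad i=0,1,\dots,n.
\]
(The inequalities with $i\in I^s$ imply the others.) The solution is
\emph{exact} if equality holds throughout. The same terms apply to subspaces of
a vector space, with $\tau=\dim$.

\begin{thm}\label{th:exist}
A rigid triple in $[n]$ has a solution for any three flags in a finite factor
with $\tau(1)=n$. It also has a solution for any three complete flags in
$\mathbb{F}^n$, where $\mathbb{F}$ is an arbitrary field.
\end{thm}

A \emph{lattice polynomial} is an expression built from variables $e^s_i$,
$0\le i\le n$, by means of $\wedge$ and $\vee$. It is evaluated at $x$ by
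substituting $E^s_i$ for $e^s_i$.

\begin{thm}\label{th:generic}
For each rigid triple $\bI$ in $[n]$ there is a lattice polynomial $p$ with the
following property. In any finite factor with $\tau(1)=n$, and for all $x$ in a
norm-dense open set of triples of flags, $p(x)$ is an exact solution of $\bI$,
and there is no other solution.
\end{thm}

The uniqueness assertion is not part of the statement in \cite{BCDLT}; it makes
the induction easier.

The proof in \cite{BCDLT} encodes $\bI$ as a measure on a triangular lattice.
It needs the puzzle criterion for rigidity and the description of the facets of
the Horn cone from \cite{KTW}, a decomposition of rigid measures into extremal
ones, an ordering of the summands, and two long case analyses. We know of no
other proof; the sequel \cite{BLT} builds on the same machinery. Here all of
this is replaced by one fact about general flags in $\C^n$
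(Theorem \ref{th:chain}): the solution of a rigid problem can be reached from a
member of one of the flags by passing repeatedly to a smaller or a larger
subspace which also solves a rigid problem. Each step takes place in a proper
subspace or a proper quotient, and so it can be copied in a factor by induction
on $n$. Apart from textbook material, Theorems \ref{th:exist} and
\ref{th:generic} rely only on Kleiman's transversality theorem.

Section 1 sets up restriction and duality for intersection problems. In
Section 2 we show that the solution of a rigid problem maximizes a suitable
weight, and in Section 3 we deform that weight to obtain the chain. Section 4
collects the facts about projections needed for Theorem \ref{th:generic}. The
three theorems are proved in Section 5, and Section 6 works out an example.

Several ingredients have appeared before. Solving a problem inside the solution
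of another, and alternating this with duality, is the strategy of
\cite[Section 5]{BCDLT}; see also \cite{CD}. The least maximizer of a weight is
a step of a Harder-Narasimhan filtration \cite{HN}, and its uniqueness is
Belkale's reason that rigid triples suffice in \eqref{eq:horn}. Genericity of
induced flags is a standard tool in the geometric proofs of Horn's conjecture
\cite{belkale-horn,BVW}. Proposition \ref{prop:weight} can be deduced from the
irredundancy theorem of \cite{KTW}. We prove it directly, extracting a weight
from a birational incidence map in the spirit of N. Ressayre \cite{ressayre}
and Belkale \cite{belkale-rays}. Finally, varying weights and inducting on
critical subspaces is familiar from the Brascamp-Lieb inequalities
\cite{BCCT}, where S. Valdimarsson \cite{vald} showed that only subspaces in
the lattice generated by the data need to be tested. What appears to be new is
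Theorem \ref{th:chain}, and its use for passing from $\C^n$ to a factor.

\section{Flags, Restriction, and Duality}

It is convenient to treat projections and subspaces together. A \emph{lattice
of rank} $n$ is a lattice $L$ with least element $0$ and greatest element $1$,
equipped with a strictly increasing function $\tau:L\to[0,n]$ such that
$\tau(0)=0$, $\tau(1)=n$, and
\begin{equation}\label{eq:modular}
\tau(P\vee Q)+\tau(P\wedge Q)=\tau(P)+\tau(Q),\qquad P,Q\in L.
\end{equation}
We also require that, whenever $P\le Q$, the function $\tau$ take every integer
value between $\tau(P)$ and $\tau(Q)$ on the interval $[P,Q]$. The subspaces of
$\mathbb{F}^n$ form such a lattice. So do the projections in a finite factor
with $\tau(1)=n$ which contains a flag, that is, a II$_1$ factor or $M_m(\C)$
with $n$ dividing $m$. Flags and solutions in $L$ are defined as in the
introduction.

Reversing the order of $L$ and replacing $\tau$ by $\tau^*=n-\tau$ produces
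another lattice $L^*$ of rank $n$. Reading the flags of $x$ backwards gives a
triple of flags $x^*$ in $L^*$. Let $\bI^*$ be obtained from $\bI$ by replacing
each component $I$ with $I^*=\{n+1-i:i\in[n]\setminus I\}$. If $\tau(P)=|I|$,
then \eqref{eq:modular} gives
\[
\tau^*(P\vee E_{n-i})-|I^*\cap[i]|=\tau(P\wedge E_{n-i})-|I\cap[n-i]|.
\]
Hence $P$ is a solution (or an exact solution) of $\bI$ for $x$ precisely when
it is one of $\bI^*$ for $x^*$. For projections we identify $L^*$ with $L$
through $P\mapsto P^\perp=1-P$. For subspaces of $V$ we identify it with the
lattice of subspaces of $V^*$ through the annihilator $P\mapsto P^\perp$. In
particular, $\bI^*$ is rigid if and only if $\bI$ is.

Write $\bJ\subset\bI$ if $J^s\subset I^s$ for every $s$. In that case $\bJ|\bI$
denotes the triple in $[r]$, $r=|\bI|$, whose components are
$\{\ell:i^s_\ell\in J^s\}$. If $\tau(P)=r$, the interval $[0,P]$ is a lattice
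of rank $r$. When $P$ is an exact solution of $\bI$, the elements
$P\wedge E^s_{i^s_\ell}$, $0\le\ell\le r$, form three flags in $[0,P]$; here
$i^s_0=0$. This \emph{induced triple} is denoted $x|P$.

\begin{lem}\label{lem:restrict}
Let $\bJ\subset\bI$, and let $P$ be a solution of $\bI$ for $x$.
\begin{enumerate}
\item There is a triple of flags $y$ in $[0,P]$ such that every solution of
$\bJ|\bI$ for $y$ is a solution of $\bJ$ for $x$.
\item If $P$ is exact, then $Q\le P$ is a solution (respectively, an exact
solution) of $\bJ|\bI$ for $x|P$ if and only if it is one of $\bJ$ for $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $s$. Since $\tau(P\wedge E_{i_\ell})\ge\ell$, we can choose
successively $F_0=0$ and $F_\ell\in[F_{\ell-1},P\wedge E_{i_\ell}]$ with
$\tau(F_\ell)=\ell$. This is a flag in $[0,P]$. Given $i$, put
$\ell=|I\cap[i]|$. Then $|J\cap[i]|=|(J|I)\cap[\ell]|$, and
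$Q\wedge E_i\ge Q\wedge F_\ell$ for all $Q\le P$. This proves (1). If $P$ is
exact, then $F_\ell=P\wedge E_i$, so that $Q\wedge E_i=Q\wedge F_\ell$, and (2)
follows.
\end{proof}

\section{Rigid Subspaces and Weights}

In this section and the next, $V=\C^n$ and $\cX(V)$ is the variety of triples
of complete flags in $V$. Given $x\in\cX(V)$, a subspace of $V$ is an exact
solution of just one triple, its \emph{position}. The subspaces in position
$\bI$ form the intersection of three Schubert cells in the Grassmannian. These
cells are smooth, and their dimensions add up to the left side of
\eqref{eq:dim}. By Kleiman's theorem \cite{kleiman}, the following holds for
$x$ in a dense Zariski open subset of $\cX(V)$: for every $\bI$ the three cells
meet transversally, and they have exactly $c_{\bI}$ common points when
\eqref{eq:dim} is satisfied. We call $x$ \emph{general} if it lies in the
largest such open set. This notion is invariant under linear isomorphisms.

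For general $x$, a triple $\bI$ is rigid if and only if exactly one subspace
has position $\bI$. Indeed, a transverse intersection can be a single point
only when \eqref{eq:dim} holds. A subspace which is alone in its position will
also be called \emph{rigid}.

Fix a rigid triple $\bI$, and let $\cZ$ be the variety of pairs $(x,U)$ in
which $U$ has position $\bI$. For fixed $U$, the admissible $x$ form one orbit
of $\Pi^3$, where $\Pi\subset GL(V)$ is the stabilizer of $U$. Thus $\cZ$ is an
image of $GL(V)\times\Pi^3$, and it is irreducible. The projection
$\cZ\to\cX(V)$ is bijective over general triples, and therefore birational.

\begin{lem}\label{lem:induced}
There is a general $x\in\cX(V)$ such that $x|U$ and $x^*|U^\perp$ are general
for every rigid subspace $U$.
\end{lem}

\begin{proof}
Fix a rigid $\bI$. The pairs $(x,U)\in\cZ$ for which $x|U$ is general form an
open set. It is not empty, because $\Pi^3$ acts transitively on $\cX(U)$. The
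same applies to $x^*|U^\perp$. Since $\cZ$ is irreducible and birational to
$\cX(V)$, the subspace in position $\bI$ satisfies both conditions for $x$ in a
dense open set. Intersect these sets over the finitely many $\bI$.
\end{proof}

For a subspace $P$ of dimension $r$, $0<r<n$, define a function of the subspace
$U\subset V$ by
\[
w_P(U)=\dim(U\cap P)-\frac rn\dim U
=\frac{n-r}{n}\dim(U\cap P)-\frac rn\dim\frac{U}{U\cap P}.
\]
The second expression shows that $P$ is the only maximizer of $w_P$. Given $x$,
a \emph{weight} is a linear combination, with nonnegative coefficients, of the
functions $w_{E^s_i}$, $0<i<n$. A weight vanishes at $0$ and $V$, and its value
at $U$ depends only on the position of $U$.

\begin{prop}\label{prop:weight}
Let $x$ be general, and let $P\ne0,V$ be a rigid subspace. There is a weight
whose only maximizer is $P$.
\end{prop}

\begin{proof}
We will find a weight $\theta\le w_P$ with $\theta(P)=w_P(P)$. Let $\bI$ be the
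position of $P$, and $r=|\bI|$. Represent a triple of flags by invertible
matrices $g=(g_1,g_2,g_3)$, the first $i$ columns of $g_s$ spanning $E^s_i$.
Since $\cZ\to\cX(V)$ is birational, the subspace in position $\bI$ is a
rational function of $g$. Its Pl\"ucker vector is therefore given by a
polynomial map
\[
\Phi:M_n(\C)^3\to\Lambda^rV
\]
whose coordinates have no common factor, and $\Phi$ is unique up to a constant.
If $h$ is invertible and $b_1,b_2,b_3$ are invertible and upper triangular,
uniqueness gives
\begin{equation}\label{eq:covariant}
\Phi(hg_1b_1,hg_2b_2,hg_3b_3)=\chi(h,b)\,(\Lambda^rh)\Phi(g)
\end{equation}
with a scalar $\chi(h,b)$. The function $\chi$ is regular and multiplicative,
so $\chi(h,b)=(\det h)^d\prod_{s,j}(b_s)_{jj}^{a^s_j}$ for some integers $d$
and $a^s_j$. Taking $h=1$, we see that each nonzero coordinate of $\Phi$ is a
highest weight vector for right translation in $g_s$. Hence
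$a^s_1\ge a^s_2\ge\dots\ge a^s_n$.

We need one more property of $\Phi$:
\begin{itemize}
\item[$(*)$] If the three cells given by $g$ and $\bI$ meet transversally at
some point, then $\Phi(g)$ is a nonzero Pl\"ucker vector of that point.
\end{itemize}
Indeed, by the implicit function theorem the point extends to a holomorphic
family of subspaces in position $\bI$, defined near $g$. Let $\Psi$ be a
nonvanishing holomorphic Pl\"ucker vector for this family. It is proportional
to $\Phi$ on a dense set, so $\Phi=f\Psi$ near $g$ with $f$ holomorphic. The
zeros of $\Phi$ have codimension at least two, and therefore $f$ has none.

Now let $U\subset V$ be any subspace, with position $\bJ$ for $x$. Represent
$x$ by matrices $g_s$ whose columns with indices in $J^s$ form a basis of $U$.
Choose a complement $W$ of $U$ such that $P=(P\cap U)\oplus(P\cap W)$. Define
$g_s(t)$, $t\in\C$, by keeping the columns indexed by $J^s$, and replacing each
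other column $u+w$, $u\in U$, $w\in W$, with $tu+w$. For $t\ne0$ we have
$g_s(t)=hg_sb_s$, where $h$ is $t$ on $U$ and $1$ on $W$, and $b_s$ is diagonal
with entries $t^{-1}$ on $J^s$ and $1$ elsewhere. By $(*)$, $\Phi(g)$ is a
nonzero Pl\"ucker vector of $P$, so $\Lambda^rh$ multiplies it by
$t^{\dim(U\cap P)}$. Thus \eqref{eq:covariant} becomes
\[
\Phi(g(t))=t^{\nu(U)}\Phi(g),\qquad
\nu(U)=\dim(U\cap P)+d\dim U-\sum_{s}\sum_{j\in J^s}a^s_j.
\]
The left side is a polynomial in $t$. Therefore $\nu(U)\ge0$, with equality if
$\Phi(g(0))\ne0$.

Equality holds for $U=V$, since then $g(0)=g$. It also holds for $U=P$. In that
case $g_s(0)=k_sg_s$, where $k_s$ acts as the identity on $P$ and on $V/P$.
Such a map fixes the point $P$ of the Grassmannian and acts trivially on the
tangent space $\operatorname{Hom}(P,V/P)$. The cells given by $g(0)$ are thus
still transverse at $P$, and $(*)$ applies.

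Finally, consider the weight
$\theta=\sum_s\sum_{i=1}^{n-1}(a^s_i-a^s_{i+1})w_{E^s_i}$. Summation by parts
shows that $\theta(U)+\nu(U)-w_P(U)$ is a constant multiple of $\dim U$. It
vanishes for $U=V$, so $\theta=w_P-\nu$, as required.
\end{proof}

\section{Chains of Rigid Triples}

Call a triple in $[n]$ \emph{elementary} if it is rigid and one of its
components is $[r]$, with $0<r<n$. By \eqref{eq:dim}, the other two components
are then $\{n-r+1,\dots,n\}$. For rigid triples $\bJ,\bI$ in $[n]$, write
$\bJ\prec\bI$ if
\[
\bJ\subset\bI,\quad 0<|\bJ|<|\bI|<n,\quad
\text{and both }\bJ|\bI\text{ and }\bI^*|\bJ^*\text{ are rigid.}
\]
Note that $\bJ\prec\bI$ is equivalent to $\bI^*\prec\bJ^*$, and that $\bJ|\bI$
and $\bI^*|\bJ^*$ are triples in sets with fewer than $n$ elements.

\begin{thm}\label{th:chain}
Let $\bI$ be a rigid triple in $[n]$ with $0<|\bI|<n$. There are rigid triples
$\bI_0,\bI_1,\dots,\bI_k=\bI$ in $[n]$ such that $\bI_0$ is elementary and, for
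each $j\ge1$, either $\bI_{j-1}\prec\bI_j$ or $\bI_j\prec\bI_{j-1}$.
\end{thm}

\begin{proof}
Fix $x$ as in Lemma \ref{lem:induced}, let $P$ be the subspace in position
$\bI$, and let $\theta$ be the weight given by Proposition \ref{prop:weight}.
Since $\theta(P)>\theta(0)=0$, some member $E=E^s_i$, $0<i<n$, of one of the
flags satisfies $w_E(P)>0$. Consider the weights
\[
\theta_t=(1-t)w_E+t\theta,\qquad0\le t\le1.
\]
The inclusion $(U+U')\cap E^s_i\supset U\cap E^s_i+U'\cap E^s_i$ shows that
weights are supermodular:
\[
\theta_t(U\cap U')+\theta_t(U+U')\ge\theta_t(U)+\theta_t(U').
\]
It follows that the maximizers of $\theta_t$ are closed under intersection, so
there is a least maximizer $U_t$. We have $U_0=E$ and $U_1=P$. Moreover,
$U_t\ne0,V$ because $\theta_t(P)>0$. Any subspace in the same position as $U_t$
is a maximizer of the same dimension, so it equals $U_t$. Thus $U_t$ is rigid.

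As there are finitely many positions, only finitely many affine functions
$t\mapsto\theta_t(U)$ occur. Hence, for $t'$ close to $t$, each maximizer of
$\theta_{t'}$ also maximizes $\theta_t$, and therefore $U_t\subset U_{t'}$.
Since $[0,1]$ is connected, we can pass from $E$ to $P$ through finitely many
of the spaces $U_t$, each containing or contained in the next. We delete
repetitions, and let $\bI_0,\dots,\bI_k$ be the positions of these spaces.
Clearly $\bI_0$ is elementary.

It remains to see that if $0\ne Q\subsetneq R\ne V$ are rigid subspaces with
positions $\bJ$ and $\mathbf K$, then $\bJ\prec\mathbf K$. A vector of $Q$ in
$E^s_i\setminus E^s_{i-1}$ also lies in $R$, so $\bJ\subset\mathbf K$. By Lemma
\ref{lem:restrict}(2), $Q$ is the only subspace of $R$ in position
$\bJ|\mathbf K$ for $x|R$. Since $x|R$ is general, $\bJ|\mathbf K$ is rigid.
The same argument, applied to $R^\perp\subset Q^\perp$, shows that
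$\mathbf K^*|\bJ^*$ is rigid.
\end{proof}

\section{Regular Pairs of Projections}

This section is needed only for Theorem \ref{th:generic}. Let $\cA$ be a finite
factor acting on a Hilbert space $H$, with $\tau(1)=n$, and let $\cX(\cA)$ be
the space of triples of flags in $\cA$, with the norm topology.

Recall that nearby flags are conjugate by a unitary close to $1$. More
precisely, if $(E'_i)$ is close to $(E_i)$, the unitary factor in the polar
decomposition of $\sum_i(E'_i-E'_{i-1})(E_i-E_{i-1})$ carries $(E_i)$ to
$(E_i')$, depends continuously on $(E'_i)$, and equals $1$ when the flags
coincide. The same holds for single projections. It follows that the map
$(u_1,u_2,u_3)\mapsto(u_sE^s_iu_s^*)$, from triples of unitaries to $\cX(\cA)$,
is continuous and open. Preimages of dense open sets are thus dense and open,
and so Theorem \ref{th:generic} yields genericity in the sense of
\cite{BCDLT}.

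Call a pair of projections $(P,Q)$ \emph{regular} if the algebraic sum $PH+QH$
is closed. A pair $(P,Q)$ is regular if and only if $(P^\perp,Q^\perp)$ is
\cite[Theorem IV.4.8]{kato}. If $\|PQ\|<1$, the pair is regular and
$P\wedge Q=0$. The last part of the following lemma is a version of
\cite[Proposition 5.3]{BCDLT}.

\begin{lem}\label{lem:regular}
Let $P,Q\in\cA$ be projections.
\begin{enumerate}
\item Suppose that $(P,Q)$ is regular, $P_k\to P$ and $Q_k\to Q$ in norm, and
$\tau(P_k\wedge Q_k)=\tau(P\wedge Q)$ for all $k$. Then
$P_k\wedge Q_k\to P\wedge Q$ in norm.
\item If $R\le P$, and both $(P,Q)$ and $(R,P\wedge Q)$ are regular, then
$(R,Q)$ is regular.
\item If $\tau(P)+\tau(Q)\le n$, there are unitaries $u\in\cA$ arbitrarily
close to $1$ such that $\|PuQu^*\|<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $T=P^\perp+Q^\perp$ has kernel $(P\wedge Q)H$, and $T^{1/2}$
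has the closed range $P^\perp H+Q^\perp H$. Hence $T$ has no spectrum in some
interval $(0,2\delta)$. The spectral projection of $P_k^\perp+Q_k^\perp$ for
$[0,\delta]$ then converges in norm to $P\wedge Q$, so it eventually has the
same trace. As it dominates $P_k\wedge Q_k$, it eventually equals
$P_k\wedge Q_k$.

(2) By the open mapping theorem, addition $PH\oplus QH\to PH+QH$ is a quotient
map. The preimage of $RH+QH$ is $(RH+(P\wedge Q)H)\oplus QH$, which is closed.

(3) Choose a unitary $v\in\cA$ with $vQv^*\le P^\perp$. In a finite von Neumann
algebra every element is a unitary times a positive operator, so the invertible
elements are dense. Pick a small $a\in Q\cA Q$ such that $Qv^*Q+a$ is
invertible in $Q\cA Q$, and set $g=1+va$. Then $Qv^*P^\perp gQ=Qv^*Q+a$, so
$P^\perp$ is bounded below on $gQH$. The projection $Q'$ onto $gQH$ thus
satisfies $\|PQ'\|<1$. It is close to $Q$, so $Q'=uQu^*$ with $u$ close to $1$.
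\end{proof}

\section{Proof of the Main Results}

We prove two properties of a rigid triple $\bI$ in $[n]$. They imply Theorems
\ref{th:exist} and \ref{th:generic}, respectively.

\medskip
\noindent\textbf{Property $A(\bI)$.} The triple $\bI$ has a solution for any
three flags in any lattice of rank $n$.

\medskip
\noindent\textbf{Property $B(\bI)$.} There is a lattice polynomial $p$ such
that, for every finite factor $\cA$ with $\tau(1)=n$, the following hold on a
dense open set $\cO\subset\cX(\cA)$:
\begin{enumerate}
\item[(a)] $p(x)$ is the only solution of $\bI$ for $x$;
\item[(b)] this solution is exact, and all the pairs $(p(x),E^s_i)$ are
regular;
\item[(c)] $x\mapsto p(x)$ is norm continuous.
\end{enumerate}

\medskip
Both properties are trivial when $|\bI|$ is $0$ or $n$, and this covers the
case $n=1$.

\begin{prop}\label{prop:A}
Every rigid triple has property $A$. Moreover, if $\bJ\prec\bI$, then for any
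three flags each solution of $\bI$ dominates a solution of $\bJ$, and each
solution of $\bJ$ is dominated by a solution of $\bI$.
\end{prop}

\begin{proof}
We use induction on $n$. If $\bJ\prec\bI$, then $A(\bJ|\bI)$ and
$A(\bI^*|\bJ^*)$ hold by the inductive hypothesis. The second assertion follows
from Lemma \ref{lem:restrict}(1), applied in $L$ and in $L^*$. In particular,
$A(\bJ)$ and $A(\bI)$ are equivalent. By Theorem \ref{th:chain}, it remains to
solve an elementary triple, say with $I^s=[r]$. The element $E^s_r$ is a
solution, since $\tau(E^s_r\wedge F)\ge r+\tau(F)-n$ for every $F$ by
\eqref{eq:modular}.
\end{proof}

\begin{prop}\label{prop:B}
Every rigid triple has property $B$.
\end{prop}

\begin{proof}
Suppose first that $\bI$ is elementary, say $I^1=[r]$, and take $p=e^1_r$. Only
$E=E^1_r$ can be a solution, so (a) and (c) hold everywhere. For each member
$F$ of the second or third flag, require that $\|EF\|<1$ if $r+\tau(F)\le n$,
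and that $\|E^\perp F^\perp\|<1$ otherwise. By Lemma \ref{lem:regular}(3), each
of these finitely many conditions defines a dense open set. Together they
imply (b).

Next, $B(\bI)$ implies $B(\bI^*)$: pass to orthogonal complements, and in $p$
interchange $\wedge$ with $\vee$ and $e^s_i$ with $e^s_{n-i}$. We now argue by
induction on $n$. In view of Theorem \ref{th:chain}, it suffices to show that
$B(\bI)$ implies $B(\bJ)$ when $\bJ\prec\bI$. The opposite implication is this
same statement for $\bI^*\prec\bJ^*$.

Let $p$ and $\cO$ be given by $B(\bI)$, and let $q$ be given by $B(\bJ|\bI)$,
which holds by induction. For a projection $P$ of trace $|\bI|$, let $\cO_P$ be
the largest open subset of $\cX(P\cA P)$ on which $q$ satisfies (a)--(c) for
$\bJ|\bI$. It is dense, and conjugation by a unitary $u$ carries it onto
$\cO_{uPu^*}$. Put
\[
p'(x)=q(x|p(x)),\qquad\cO'=\{x\in\cO:x|p(x)\in\cO_{p(x)}\}.
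\]
Here $p'$ is the lattice polynomial obtained by substituting
$p\wedge e^s_{i^s_\ell}$ for the variable $e^s_\ell$ of $q$. We check that $p'$
and $\cO'$ establish $B(\bJ)$.

\emph{The set $\cO'$ is open, and} (c) \emph{holds.} By Lemma
\ref{lem:regular}(1), the members of $x|p(x)$ depend continuously on $x\in\cO$.
Near a point $x_0\in\cO'$, choose continuously varying unitaries which carry
$p(x)$ to $P_0=p(x_0)$ and equal $1$ at $x_0$. They turn $x|p(x)$ into a
continuous function of $x$ with values in $\cX(P_0\cA P_0)$. Both claims
follow, because $\cO_{P_0}$ is open and $q$ is continuous on it.

\emph{The set $\cO'$ is dense.} Let $x\in\cO$ and $P=p(x)$. There are unitaries
$v_1,v_2,v_3$ of $P\cA P$, as close to $P$ as we wish, which move $x|P$ into
$\cO_P$. Conjugating the $s$th flag of $x$ by $v_s+P^\perp$, we obtain a nearby
point $x'\in\cO$ for which $P$ is still a solution of $\bI$. Then $p(x')=P$ by
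uniqueness, and so $x'\in\cO'$.

\emph{Conditions} (a) \emph{and} (b) \emph{hold.} Let $x\in\cO'$ and $P=p(x)$.
By Lemma \ref{lem:restrict}(2), $p'(x)$ is an exact solution of $\bJ$, and it
is the only solution dominated by $P$. By Proposition \ref{prop:A}, every
solution of $\bJ$ is dominated by a solution of $\bI$, which can only be $P$.
This proves (a). Finally, $P\wedge E^s_i$ is a member of $x|P$, so the pair
$(p'(x),P\wedge E^s_i)$ is regular. By Lemma \ref{lem:regular}(2), so is
$(p'(x),E^s_i)$.
\end{proof}

The passage from intersections to inequalities is the usual one (see
\cite{BL}); we include it for completeness.

\begin{proof}[Proof of Theorem \ref{th:horn}]
Given a rigid $\bI$, let $P$ be a solution for the flags
$(E_{A_s}(i))_{i=0}^n$. Fix $s$, and let $m$ be the piecewise linear function
on $[0,n]$ with nodes $m(i)=|I^s\cap[i]|$. Its slope on each interval $[i-1,i]$
is $0$ or $1$. By \eqref{eq:modular}, the function
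$f(t)=\tau(P\wedge E_{A_s}(t))$ satisfies $0\le f(t')-f(t)\le t'-t$ for
$t\le t'$. Since $f\ge m$ at the integers, $f\ge m$ everywhere. Therefore
$\tau(PE_{A_s}(t))\ge m(t)$, with equality at $t=0$ and $t=n$. As
$\lambda_{A_s}$ is nonincreasing, integration by parts gives
\[
\tau(PA_s)=\int_0^n\lambda_{A_s}(t)\,d\tau(PE_{A_s}(t))
\ge\int_0^n\lambda_{A_s}\,dm=\sum_{i\in I^s}\lambda^{(n)}_{A_s}(i).
\]
Adding over $s$ yields \eqref{eq:horn}. The three sequences have total sum
$\tau(A_1+A_2+A_3)=0$, so the matrices exist by the theorem of Klyachko and
Belkale quoted in the introduction.
\end{proof}

\section{An Illustration}

Take $n=5$ and $I^1=I^2=I^3=\{2,3,5\}$, and let $E,F,G$ be the
three-dimensional members of three general flags. Then
\[
\C^5=(E\cap F)\oplus(E\cap G)\oplus(F\cap G)\oplus N,
\]
where the plane $N$ meets $E,F,G$ in three distinct lines. Consider the segment
of weights $\theta_t=w_E+t(w_F+w_G)$, $0\le t\le1$. The least maximizer $U_t$
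is preserved by every linear automorphism which preserves $E$, $F$, and $G$, so
it splits along this decomposition. The value of $5\theta_t$ is $2-t$ on each
of the first two summands, $4t-3$ on the third, and $2-6t$ on $E\cap N$. It is
negative on the other nonzero subspaces of $N$. Hence
\[
U_t=\begin{cases}
E&\text{if }t<1/3,\\
Q=(E\wedge F)\vee(E\wedge G)&\text{if }1/3\le t\le3/4,\\
P=Q\vee(F\wedge G)&\text{if }t>3/4,
\end{cases}
\]
and the chain is $E\supset Q\subset P$. Both steps are problems in dimension
three. In $E$ we join two lines, and in $\C^5/Q$ we intersect two planes. The
resulting formula is $P=(F\vee Q)\wedge(G\vee Q)$. By the modular law it agrees
with $(E\wedge F)\vee(E\wedge G)\vee(F\wedge G)$, the polynomial found in
\cite[Section 6]{BCDLT}. In larger examples the measures of \cite{BCDLT} remain
useful for computation, since they allow a polynomial to be read off a picture.

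\end{document}
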